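\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ot}{\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Identifiability of cubic tensors up to the critical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge2$ and $q\ge3$, the general tensor of size $n^q$ and rank
$k<\frac{n^q}{q(n-1)+1}$ is a sum of $k$ decomposable tensors in only one way,
apart from three known exceptions. Thus the constants $0.9997$ and $0.998$, found by
Bocci, Chiantini and Ottaviani for $n=2$ and $n=3$, can be replaced by $1$, for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniqueness of the decomposition of a general \emph{cubic}
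tensor of rank $k$, that is, of a tensor in $(\CC^n)^{\ot q}$. The decomposable tensors form
the Segre product $X=(\PP^{n-1})^q$, and $X$ is called \emph{$k$-identifiable} when
uniqueness holds. A count of parameters excludes it as soon as $k$ exceeds
$$k_c=\frac{n^q}{q(n-1)+1}.$$

Bocci, Chiantini and Ottaviani \cite{BCO} proved $k$-identifiability for
$k\le\frac{4095}{4096}k_c$ in the case of many copies of $\PP^1$, for
$k\le\frac{728}{729}k_c$ in the case of many copies of $\PP^2$, and for
$k\le\frac{(n-1)(n-2)}{n^2}k_c$ in general. They expected that the whole range $k<k_c$
contains only a few exceptions, which they listed. We prove this for all cubic tensors.

\begin{thm}\label{main}
Let $n\ge2$, $q\ge3$ and $k<k_c$. Then $(\PP^{n-1})^q$ is $k$-identifiable if and only if
$(n,q,k)$ is different from $(4,3,6)$, $(2,4,3)$ and $(2,5,5)$.
\end{thm}

For $n^q\le15000$ the statement is part of the computer verification by Chiantini, Ottaviani
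and Vannieuwenhoven (\cite{COV}, Theorem 1.1), on which we rely. In all the other cases
we prove, without a computer, a stronger fact.

\begin{thm}\label{nodal}
Let $q\ge3$ and $n^q>15000$, and let $k$ be the largest integer smaller than $k_c$. The
tangent spaces to $(\PP^{n-1})^q$ at $k$ general points are independent, and a general
hyperplane through them cuts a divisor with an ordinary node at each of the points.
\end{thm}

Following Strassen \cite{Str} and \cite{AOP,BCO}, we cut the space of tensors into $n$
slices and distribute the points among them. In those papers rounding leaves some room
unused. We use all of it, by placing some points so that their tangent spaces meet in the
limit. The conditions lost in this way reappear in another slice, of our choice. This is in
the spirit of the differential Horace method \cite{AH}. To control the nodes we choose
the hyperplane first and some of the points afterwards, as in the classical trisecant lemma.
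The method needs enough points in each slice, and it does not settle the conjecture of
\cite{BCO} for factors of unequal dimensions.

\smallskip
We close with the previous results for cubic tensors. The dimensions of the secant
varieties were determined for $q=3$ in \cite{Str,Lic}, for $n=2$ in \cite{CGG}, and in
general, outside a short interval around $k_c$, in \cite{AOP}. After \cite{BC,BCO,BBC},
the best bounds for identifiability are those of Casarotti and Mella \cite{CM}. They cover
$k<\lfloor k_c\rfloor$ when $n=2$ or $q=3$, and $k<\lfloor k_c\rfloor-\delta$ otherwise,
where $\delta$ is the remainder of $\lfloor k_c\rfloor$ modulo $n$. Their method, refined by
Massarenti and Mella \cite{MM}, derives $k$-identifiability from the independence of $k+1$
tangent spaces. Hence it cannot reach the last rank below $k_c$, unless $k_c$ is an integer.

\section{Preliminaries}

Let $Y_p=(\PP^{n-1})^p\subset\PP(V_p)$, where $V_p=(\CC^n)^{\ot p}$, and put $m_p=p(n-1)$.
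We represent points by vectors, and $T_y\subset V_p$ is the affine tangent space at $y$, of
dimension $m_p+1$. A \emph{form} is an element of $V_p^*$. It has a \emph{node} at $y$ if it
vanishes on $T_y$ and its Hessian at $y$ is nondegenerate.

From now on $X=Y_q$ and $k$ are as in Theorem \ref{nodal}. So $(n,q)$ is, entry by entry,
at least one of
$$(25,3),\ (12,4),\ (7,5),\ (5,6),\ (4,7),\ (3,9),\ (2,14).$$
We put
$$m=m_{q-1},\quad D=m+n,\quad M=n^{q-1},\quad w=M-k,\quad u=\lfloor k/n\rfloor,$$
and $\sigma=n^q-kD=nw-km$. Then $k_c=n^q/D$ and $1\le\sigma\le D$.

\begin{proof}[Theorem \ref{nodal} implies Theorem \ref{main}]
If $k<k_c$ general tangent spaces are independent and $X$ is not $k$-identifiable, then their
span is tangent to $X$ along a curve through the $k$ points (\cite{COV}, Proposition 2.3;
see also \cite{CC}). A node rules this out. Moreover $k$-identifiability passes to smaller
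values of $k$ \cite{CO}.
\end{proof}

We argue by induction on $q$. In particular, for $3\le p<q$ we may use that
\begin{equation}\label{ind}
\text{$j$ general tangent spaces to $Y_p$ are independent if $j(m_p+1)<n^p$,}
\end{equation}
unless $(n,p,j)=(2,4,3)$. Indeed the other two exceptions have exactly two decompositions
\cite{CO,BC}.

\begin{lem}\label{limit}
Let $k$ points of $X$ move with a parameter $t$. Suppose that $kD$ vectors in the sum of their
tangent spaces have independent limits for $t\to0$. Suppose also that a form vanishes on these
limits and has a node at one of the limit points. Then Theorem \ref{nodal} holds for $X$.
\end{lem}
\begin{proof}
For small $t\ne0$ the vectors are a basis of the sum, and the form deforms to one which vanishes on
them. The pairs made of $k$ points with independent tangent spaces and of a form singular at
these points constitute an irreducible variety. There a node at the $i$-th point is an open
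condition, and by symmetry it is satisfied for all $i$ if it is for one.
\end{proof}

\begin{lem}\label{irr}
If a form $h$ on $Y_p$, $p\ge3$, has a node, then it is irreducible. Hence a general point of
$\{h=0\}$ lies outside any given subspace of dimension at most $n^p-2$.
\end{lem}
\begin{proof}
Let $h=h'h''$. The two forms involve disjoint sets of factors. If both vanish at a singular
point, the Hessian has rank at most $2$. Otherwise it involves only one of the two sets.
For the last claim, the zeros of an irreducible form span a hyperplane.
\end{proof}

\begin{lem}\label{gram}
Let $h$ have a node at $y\in Y_p$. For $j=2,\dots,n$ let $g_j$ vary in a linear space of forms
vanishing at $y$, whose differentials at $y$ span a space of dimension at least
$r=\lfloor(m_p+n)/2\rfloor$. Then some form $e_1^*\ot h+\sum e_j^*\ot g_j$ has a node at
$e_1\ot y\in Y_{p+1}$.
\end{lem}
\begin{proof}
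We need the Gram matrix of the $dg_j$, with respect to the inverse of the Hessian of $h$, to be
invertible. Suppose that $i\le n-2$ of them are chosen, with invertible Gram matrix. The next
space of differentials projects onto a subspace of their orthogonal complement of dimension at
least $r-i>(m_p-i)/2$. This subspace contains a non-isotropic vector.
\end{proof}

\section{The Main Lemma}\label{secml}

In this section $q\ge4$, and $X=\PP^{n-1}\times Y$ with $Y=Y_{q-1}$.

A \emph{couple} on $Y_p$ is a pair of points $y=o\ot v\ot z$, $y'=o\ot v'\ot z'$ which differ
exactly in the last two factors. Its \emph{cross vectors} $o\ot v\ot z'$ and $o\ot v'\ot z$
are a basis of $T_y\cap T_{y'}$. Its \emph{square} is the span of $y$, $y'$ and the cross vectors.

\begin{defn}
A \emph{configuration of type $(s,d,b,f)$} consists of a distinguished tangent space $T_{y_0}$,
of the tangent spaces at $s$ more points, $2d$ of which are arranged in couples, of $b$ squares,
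and of $f$ couples of simple points. The type is \emph{good} if a general such configuration
spans a space of the expected dimension $(s+1)(m_p+1)-2d+4b+2f$, and some form vanishing on
it has a node at $y_0$.
\end{defn}

Goodness is preserved when we remove members other than $T_{y_0}$. The following statement,
in which much room is left unused, is proved in section \ref{room}.

\begin{prop}\label{good}
The type $(s,d,b,f)$ is good on $Y$ if
$$s\le u+1,\qquad b\le\frac{m+1}2,\qquad b+d\le\frac{m+3}2,\qquad f\le\frac{nm}8+n,$$
provided that $b\le7$, $f\le40$ when $(n,q)=(12,4)$, and that $b\le6$, $d\le7$, $f\le21$ when
$(n,q)=(7,5)$.
\end{prop}

Write $k=nu+\rho$. Divide $k$ points $y_i\in Y$ into groups $G_1,\dots,G_n$, of which $\rho$
are \emph{large}, with $u+1$ points, and the others are \emph{small}, with $u$ points. Put
$a_j=|G_j|m-w$, so that $\sum a_j=-\sigma$. For a large group $a_j$ equals
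$$a=m(1-\rho/n)-\sigma/n<m,$$
and for a small group it equals $a-m$. If $\rho>0$ we take $G_1$ large, unless $\sigma=1$ and $a$
is even, in which case we take it small. Thus $a_1$ is odd whenever $\sigma=1$.

Choose $\epsilon_1\in\{1,2\}$, and $\epsilon_j\in\{0,1\}$ for $j>1$, so that every
$a_j+\epsilon_j$ is even. Match the indices $j>1$ with $\epsilon_j=1$ into $c$ pairs of
\emph{partners}, leaving out at most one. The \emph{balances}
$$\tilde a_1=a_1+\epsilon_1-2c,\qquad \tilde a_j=a_j+\epsilon_j\quad(j>1)$$
are even, and their sum is at most $\epsilon_1+1-\sigma\le1$. So the sum is at most $0$.

If $\tilde a_j>0$, we form $\tilde a_j/2$ disjoint couples in $G_j$. We \emph{send} each of them
to an index $l$ of negative balance, so that $l$ receives at most $-\tilde a_l/2$ of them. Such a
couple has \emph{direction} $\xi=e_l$. For each pair of partners $j,j'$ we form one more couple
in $G_1$, which is \emph{shared} by $j,j'$ and has direction $\xi=e_j+e_{j'}$. The points are
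otherwise general.

\begin{lem}\label{count}
Let $d_j$ be the number of couples in $G_j$. Let $b_j$ be the number of couples sent to $j$ or
shared by $j$, increased by one if $j=1$. Then $d=d_j$, $b=b_j$ and $f=\sum d_l$ satisfy the bounds
of Proposition \ref{good}.
\end{lem}
\begin{proof}
If $a<0$ or $\rho=0$, the only couples are the $c\le(n-1)/2$ shared ones. Assume then
$0\le a\le m-1$ and $\rho>0$. For $j>1$, a large group has $d_j\le(a+1)/2$ and $b_j\le1$, while
a small group has $d_j=0$ and $b_j\le(m-a+\epsilon_j)/2$. If $G_1$ is large, either
$d_1\le(a+2)/2$ and $b_1=1$, or $b_1\le d_1=c$. If $G_1$ is small, then $\sigma=1$ and
$2c\le n-\rho-1$. Since $m\ge2n$, we get
$$2(b_1+d_1)\le 4c-a_1+1\le 2(n-\rho-1)+(m\rho+1)/n+1\le m+1.$$
Finally $\sum d_l\le\rho(a+1)/2+1/2+c\le nm/8+n$.

For $(12,4)$ we have $k=460$, $\rho=4$, $m=33$, $a=19$, so $d_j\le10$, $b_j\le7$, $f=40$.
For $(7,5)$ we have $k=542$, $\rho=3$, $m=24$, $a=13$, so $d_j\le7$, $b_j\le6$, $f=21$.
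\end{proof}

We will also see in section \ref{room} that
\begin{equation}\label{big}
u\ge m+5,\qquad\text{and}\qquad u\ge m+\frac{m+n}2+2\quad\text{if }q\ge5.
\end{equation}
So every group has several uncoupled points. We fix one of them, $y_0\in G_1$.

A \emph{block} $U$ is a couple or an uncoupled point, and $T_U$ is the sum of its tangent spaces.
The \emph{$j$-th list} consists of a basis of $T_U$ for each block $U\subset G_j$, of the points
outside $G_j$, and of the cross vectors of the couples sent to $j$. The cross vectors of a shared
couple are in no list. By construction the $j$-th list has at most $M-\epsilon_j$ entries.

By Lemma \ref{count}, the spaces $T_y$ for $y\in G_j\cup\{y_0\}$, the squares of the couples sent
to or shared by $j$, and the other couples outside $G_j$ form a good configuration. We call it the
\emph{$j$-th core}. The remaining entries of the list are general points of $Y$. We will repeatedly
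use that independent vectors stay independent when general points are added, as long as the total
is at most $M$. In particular each list is independent.

Choose a scalar $\lambda_U$ for each block, with $\lambda_U=0$ in $G_1$. Lift the points of a block
$U\subset G_j$ to $X$ by giving them the first factor $e_j+\lambda_Ue_1$. For the second point of a
couple, add $t\xi$ to this factor. A cross vector $p$ is tangent to $Y$ at both points, so
$\xi\ot p$ is in the sum of the two tangent spaces to $X$ for $t\neq0$. For $t\to0$ we obtain the
$kD$ limits
\begin{equation}\label{vectors}
e_l\ot y_i\ \ (y_i\notin G_l),\qquad (e_j+\lambda_Ue_1)\ot(\text{a basis of }T_U),\qquad \xi\ot p.
\end{equation}
We say that a block outside $G_1$ is \emph{usable} unless it is a couple sent to $1$.

\begin{lem}[Main Lemma]\label{ml}
\textup{(i)} The vectors \eqref{vectors} are independent for all values of the $\lambda_U$.

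\textup{(ii)} A general form $h$ vanishing on the first list has a node at $y_0$, and does not
vanish on $T_U$ for any usable block $U$.
\end{lem}
\begin{proof}
(i) Let $j,j'$ be partners, and let $p_1,p_2$ be the cross vectors of their couple. We claim that no
nonzero combination of $p_1,p_2$ lies in the spans of both lists. This is clear if one of the lists
has at most $M-2$ entries, since $p_1,p_2$ can then be added to it.

Otherwise remove from both lists an uncoupled point $y\ne y_0$ of $G_1$. What remains is annihilated
by two pencils, which have bases $(g_1,g_2)$ and $(g_1',g_2')$ dual to $(p_1,p_2)$. As $y$ is
general, if the claim fails then $g_1/g_2=g_1'/g_2'$ on $Y$. Let $y$ play the role of $y_0$ in the
$j$-th core. We see that the tangent line at $y$ along any one factor imposes two conditions on the
first pencil. So $g_1/g_2$ depends on every factor, and the multilinear forms $g_1,g_2$ are coprime.
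The same is true for $g_1',g_2'$, hence the pencils coincide. But the second pencil is singular at an
uncoupled point of $G_{j'}$, and the first is not, as we see by giving that point the role of $y_0$.
The claim follows.

Take now a relation among the vectors \eqref{vectors}. Its components along $e_2,\dots,e_n$ do not
involve the $\lambda_U$. By the claim, the shared couples do not appear in it. Then neither do the
lists $2,\dots,n$, and finally neither does the first list.

(ii) The pairs made of points with independent first list and of a form vanishing on that list
constitute an irreducible variety $I$. The required properties are open in $I$. Take a general
$h$ vanishing on the first core. It has a node at $y_0$. Choose the uncoupled points outside $G_1$
general on $\{h=0\}$. By Lemma \ref{irr} we get a point of $I$, and $h$ is smooth at these points.

Let $(y,y')$ be a usable couple. The first core stays good if we replace this couple by its square,
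since $b_1$ was increased by one. So the forms vanishing on the core with $y'$ omitted restrict to a
space of dimension at least $3$ on the copy of $\PP^{n-1}\times\PP^{n-1}$ in which $y'$ moves. As $y'$
is general there, one of them vanishes at $y'$ and is smooth at $y'$. Hence so is $h$.
\end{proof}

\section{Many copies of $\PP^1$}

\begin{thm}
Theorem \ref{nodal} holds for $n=2$.
\end{thm}
\begin{proof}
Let $\nu$ be the number of uncoupled points of $G_1$. Then $\nu\ge\lfloor k/2\rfloor-q>k/3$. These
points stay on $X'=\{e_1\}\times Y$ for all $t$. Apply Lemma \ref{ml} with all $\lambda_U=0$, and deform
$e_1^*\ot h$ as in Lemma \ref{limit}. We obtain:

\smallskip\noindent
$(*)$ \emph{At $\nu$ general points of $X'$ and $k-\nu$ general points of $X$ the tangent spaces are
independent. For a general form $H$ vanishing on them, $H|_{X'}$ has a node at each of the first $\nu$
points.}
\smallskip

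Let $J$ be the variety of pairs $(x,H)$, $x=(x_1,\dots,x_k)$, considered in Lemma \ref{limit}. It is
smooth, of dimension $2^q-k$. Suppose that the theorem fails. By $(*)$ and symmetry, for general
$(x,H)\in J$ the Hessian at each $x_i$ has corank exactly one.

The kernel of the differential of $\pi\colon(x,H)\mapsto H$ is the sum of the kernels of the Hessians.
So the general fibre of $\pi$ is smooth of dimension $k$, and $\operatorname{Sing}H$ is a smooth curve
near each $x_i$. Let $\Gamma$ be the union of the components through the $x_i$. Differentiating
$H(x_i)=0$ shows that the tangent space to $\pi(J)$ at $H$ vanishes on every tuple in the fibre, hence on
$\Gamma$. It has codimension $2k$. As in \cite{CC}, it follows that $\Gamma$ spans a vector space of
dimension at most $2k$.

Near a pair as in $(*)$, use coordinates $(\tau,y)$ around $x_i$, $i\le\nu$, in which $X'=\{\tau=0\}$.
For all nearby pairs, the equations $\partial H/\partial y=0$ define an arc $y=y(\tau)$ over a fixed disc.
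For a general nearby pair this arc contains the germ of $\Gamma$ at $x_i$, so it lies in $\Gamma$. It meets
$X'$ at a point $x_i'$. The map $(x,H)\mapsto(x_1',\dots,x_\nu')\in(X')^\nu$ is a submersion, because
$x_i'=x_i$ when $x_i\in X'$. Therefore, for a general pair of $J$, the curve $\Gamma$ contains $\nu$ general
points of $X'$ and, by symmetry, has no component inside $X'$. The same holds for the analogous divisor
of any other factor.

Let $\delta_i$ be the dimension of the space of restrictions to $\Gamma$ of the multilinear forms in the
last $q-i$ factors. Note that $\nu\le k\le2^{q-3}$. Multiplication by the equation of the divisor of the
$(i+1)$-st factor is injective on $\Gamma$, and the products vanish at $\nu$ general points of that
divisor. Hence $\delta_i\ge\delta_{i+1}+\nu$ for $i=0,1,2$. Also $\delta_3\ge k$, since $\Gamma$ contains
$k$ general points. So $\delta_0\ge k+3\nu>2k$, a contradiction.
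\end{proof}

\section{Many copies of larger projective spaces}

\begin{thm}
Theorem \ref{nodal} holds for $n\ge3$, $q\ge4$.
\end{thm}
\begin{proof}
Put $r=\lfloor(m+n)/2\rfloor$ and fix $j>1$. We first check that $G_j$ has at least $r+2$ usable blocks,
and that at least $r+1$ uncoupled points lie outside $G_1\cup G_j$. For $q\ge5$ this follows from
\eqref{big}, as each $G_l$, $l>1$, has at least $u-m$ uncoupled points.

For $q=4$ we have $r=2n-2$, and $(n-2)(u-m)\ge5(n-2)>r$. Moreover $256\sigma\equiv81$ modulo $4n-3$, so
$\sigma\ne1$, and $G_1$ is large if $\rho>0$. The number of couples in $G_j$ plus the number sent to $1$ is
then at most $\max\{(a+1)/2,\,c\}$. So a large group has at least $u+1-m/2\ge2n$ usable blocks if $n\ge13$,
and at least $29$ if $n=12$. A small group has $u\ge2n$.

Choose a subspace $\Lambda\subset T_{y_0}$ of dimension $r+1$ containing $y_0$. Enlarge the $j$-th list by
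completing $y_0$ to a basis of $\Lambda$, and by adding the cross vectors of the couple shared by $j$, if
there is one. The \emph{enlarged list} has at most $M+r+1$ entries. Given $h$ as in Lemma \ref{ml}, replace
the basis of $T_U$ by a basis of $T_U\cap\ker h$, for $r+2$ usable blocks $U\subset G_j$. This
\emph{reduced list} has at most $M-1$ entries.

We claim that the reduced list is independent at a general point of $I$. One example suffices. Let $F$ be a
set of $r+1$ uncoupled points outside $G_1\cup G_j$, and take all the other points general. Without $F$ the
enlarged list has at most $M$ entries, so it is independent, because the $j$-th core is good. Take a general
$h$ vanishing on the first list without $F$. By semicontinuity it has the properties in Lemma \ref{ml}(ii).
Now choose $F$ general on $\{h=0\}$. By Lemma \ref{irr} both the first list and the reduced list are
independent, and the claim is proved.

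Fix a general point of $I$. The forms $g_j$ which vanish on the reduced list, except for the $r$ new vectors
of $\Lambda$, have differentials at $y_0$ spanning a space of dimension at least $r$. By Lemma \ref{gram} we
can choose them so that $H=e_1^*\ot h+\sum e_j^*\ot g_j$ has a node at $e_1\ot y_0$. For each block
$U\subset G_j$, the form $g_j$ vanishes on $T_U\cap\ker h$. So there is a scalar $\lambda_U$ with
$g_j+\lambda_Uh=0$ on $T_U$. With these scalars $H$ vanishes on all the vectors \eqref{vectors}. We conclude
by Lemmas \ref{ml}(i) and \ref{limit}.
\end{proof}

\section{Products of three projective spaces}

Here $q=3$, $n\ge25$, $m=2n-2$, and $X\subset\PP(A\ot B\ot C)$. Any two points of $\PP(B)\times\PP(C)$ in
general position form a couple, so many more conditions must change slice.

\begin{thm}\label{three}
Theorem \ref{nodal} holds for $q=3$.
\end{thm}

We begin with some arithmetic. Since $27\sigma\equiv8$ modulo $3n-2\ge73$, we have $\sigma\ge3$. Since
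$\sigma\equiv nw$ modulo $2$, we have $\sigma\ge4$ unless $n$ and $w$ are both odd. From
$k_c/n=n/3+2/9+4/(9D)$ we get that $u=\lfloor n/3\rfloor$, and that the fractional part $\vartheta$ of $k/n$
lies between $0.1$ and $0.9$. In particular $u\ge8$ and $n\ge2u+9$. Indices of slices are read modulo $n$.

\subsection*{The hyperplane}
Fix $y_0\in B$, $z_0\in C$ and $x_0=e_1+\dots+e_n\in A$. Let $H=\sum e_j^*\ot h_j$, where
$h_j=P_j\ot\zeta_j+\eta_j\ot Q_j$ and the linear forms are general subject to
$$P_j(y_0)=Q_j(z_0)=0,\qquad\eta_j(y_0)=\zeta_j(z_0)=1,\qquad\sum P_j=0,\qquad\sum Q_j=0.$$
Then $H$ is singular at $x_0\ot y_0\ot z_0$. To see that this is a node, one example suffices. In affine
coordinates $\alpha,\beta,\gamma$ centred at the point, take $h_j=\beta_j(1+\gamma_j)+\gamma_j$ for $j<n$ and
$h_n=-\sum(\beta_j+\gamma_j)$. The quadratic part of $H$ is
$\sum_{j<n}(\alpha_j\beta_j+\alpha_j\gamma_j+\beta_j\gamma_j)$.

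Put $E_j=\ker P_j\cap\ker\eta_j$ and $L_j=\ker Q_j\cap\ker\zeta_j$. Put $I_l=\{l,l+1,l+2\}$ and
$K_l=\bigcap_{j\in I_l}E_j$. Let $Z_l\subset\PP(K_l)\times\PP(L_l)$ be defined by the $n-3$ forms $h_i$,
$i\notin I_l$. All the $h_j$ vanish on $Z_l$.

\begin{lem}\label{Z}
\textup{(i)} $Z_l$ is irreducible, and every bilinear form on $K_l\times L_l$ vanishing on it is a combination
of the $h_i$.

\textup{(ii)} $Z_l$ dominates $\PP(K_l)$, and its second projection spans $L_l$.

\textup{(iii)} For general $(y,z),(y',z')\in Z_l$, any two of the vectors $\bigl(h_i(y,z'),h_i(y',z)\bigr)$,
$i\notin I_l$, are independent.
\end{lem}
\begin{proof}
The $h_i$, $i\notin I_l$, restrict to general forms of rank two on $K_l\times L_l$. Indeed the only constraint
left is $\sum P_i=0$ on $K_l$, and $n-3$ general linear forms in $n-6$ variables satisfy it after a rescaling,
which the $\zeta_i$ absorb. A form of rank two is singular in codimension four. By Kleiman's theorem on general
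translates \cite{Kl}, $Z_l$ is a complete intersection of ample divisors, of positive dimension and smooth in
codimension one. So it is connected and normal. The coordinate ring of a Segre product is Cohen--Macaulay,
hence the $h_i$ generate the ideal of $Z_l$. This proves (i).

The $\zeta_i$ are general on $L_l$, and this gives:

\smallskip\noindent
$(\star)$ \emph{If vectors $v_i\in K_l$ with $P_i(v_i)\ne0$ are chosen independently of the $\zeta_i$, for some
indices $i\notin I_l$, then the linear forms $h_i(v_i,\cdot)$ are independent on $L_l$.}
\smallskip

The first part of (ii) holds because $\dim L_l=n-2$. If a nonzero $\zeta\in L_l^*$ vanished on $Z_l$, then
$K_l^*\ot\zeta$ would lie in the span of the $h_i$. This is impossible, since by $(\star)$ evaluation at a
general $y\in K_l$ is injective on that span.

For (iii), given $i\ne j$, specialize $y$ to a general vector of $K_l\cap E_i$ and $y'$ to a general vector of
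$K_l\cap E_j$. The determinant becomes $\pm h_j(y,z')h_i(y',z)$. By $(\star)$ we can choose $z,z'$, with
$(y,z),(y',z')\in Z_l$, so that both factors are nonzero.
\end{proof}

\subsection*{The degeneration}
Divide $k$ indices into groups $G_j$ of sizes $s_j=\lceil jk/n\rceil-\lceil(j-1)k/n\rceil$. These are $u$ or
$u+1$, and $s_1=u+1$. The index $0$ belongs to $G_1$, and we put $G_l^*=G_l\setminus\{0\}$. For $i\in G_l^*$
let $(y_i,z_i)$ be general on $Z_l$. Let $B_l,C_l$ be the spans of the $y_i$ and of the $z_i$ for $i\in G_l$,
and let $B_l',C_l'$ be the spans for $i\in G_l^*$.

The $\theta_l=s_l(s_l-1)$ vectors $y_i\ot z_{i'}$, with $i\ne i'$ in $G_l$, are the \emph{cells} of $G_l$.
If the first factors are $x_i(t)$, then $(x_i-x_{i'})\ot y_i\ot z_{i'}$ is in the sum of the tangent spaces.
So we obtain the limit $\xi\ot y_i\ot z_{i'}$, where $\xi$ is the leading coefficient of $x_i-x_{i'}$. We call
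$\xi$ the direction of the cell.

Let $\mathcal L=\{5,\dots,n\}$ if $w$ is even. If $w$ is odd, keep in $\mathcal L$ only the numbers with the
parity of $n$. For $j\in\mathcal L$ we select two \emph{twins} in $G_{j+1}^*$, and call their two cells the
\emph{$j$-th link}. By Lemma \ref{Z}(iii) there is a vector $\xi_j\in\langle e_{j-2},e_{j-1},e_j\rangle$, with
three nonzero coordinates, such that $H(\xi_j\ot p)=0$ for both cells $p$ of the link.

\begin{lem}\label{cells}
Let $f_l$ be even, with $0\le f_l\le10u-30$. There are curves $x_i(t)\to e_l$, $i\in G_l^*$, for which the cells
of the twins, if any, have direction $\xi_{l-1}$, exactly $f_l$ cells of $G_l^*$ have direction $e_{l+2}$, and
the others have direction $e_{l+1}$. All the cells of direction $e_{l+2}$ have an index in a set $R_l$ of at most
five elements.
\end{lem}
\begin{proof}
Number $G_l^*$ as $1,\dots,g$, with $g\ge u$. Write $f_l/2=(g-1)+\dots+(g-\nu)+\mu$, where $\nu\le4$ and
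$0\le\mu\le g-\nu-1$. Let $R_l=\{1,\dots,\nu+1\}$ and $S=\{\nu+1,\dots,\nu+1+\mu\}$. At least three indices
lie outside $R_l$. As twins take two of them which are both inside or both outside $S$.

Consider the following sequence of sets $S_\iota$, each with a vector $v_\iota$. First come
$\{1\},\dots,\{\nu\}$ with $e_{l+2}$, then $S$ with $e_{l+1}$, then $\{\nu+1\}$ with $e_{l+2}$, then the other
singletons, except the twins, with $e_{l+1}$, and finally one twin with $\xi_{l-1}$. Put
$x_i(t)=e_l+\sum_{S_\iota\ni i}t^\iota v_\iota$. The direction of a cell is the vector of the first set which
separates its two indices.
\end{proof}

We keep $x_0$ constant. So the cells with an index $0$ have direction $e_2+\dots+e_n$, and we count them among
those sent to slice $2$. The \emph{$j$-th list} now consists of a basis of $B_j\ot C+B\ot C_j$, of the points
$y_i\ot z_i$ with $i\notin G_j$, and of the cells sent to slice $j$ by $G_{j-1}$ and $G_{j-2}$. When $w$ is even
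and $j\in\mathcal L$, it also contains the $j$-th link.

For $j=1$ we choose the basis by completing one of $B_1'\ot C+B\ot C_1'$ with vectors of
$y_0\ot C+B\ot z_0$, to which we assign the direction $x_0$. All the other entries of the $j$-th list which are
not cells have direction $e_j$. The entries of the lists and the links, multiplied by their directions, give
$kD$ limits as in Lemma \ref{limit}. By construction $H$ vanishes on all of them.

\begin{lem}\label{flow}
If $w$ is odd put $\epsilon_j=1$ for all $j$. If $w$ is even put $\epsilon_1=\epsilon_2=0$, and $\epsilon_j=2$
otherwise. The $f_l$ can be chosen so that the $j$-th list, without its link, has at most $n^2-\epsilon_j$ entries.
\end{lem}
\begin{proof}
Let $\chi_j=2$ if $j-2\in\mathcal L$, and $\chi_j=0$ otherwise. The requirement is
$f_{j-1}\ge f_{j-2}+\delta_j$, where
$$\delta_j=s_jm-w+\theta_{j-1}-\theta_j+\epsilon_j-\chi_j$$
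is even. The sum of the $\delta_j$ over a period is $3-\sigma$ if $n$ and $w$ are odd, and $4-\sigma$ otherwise.
So it is at most $0$, and we can take
$$f_{j-1}=\max_{j-n<i\le j}\ (\delta_{i+1}+\dots+\delta_j).$$

It remains to bound these sums. The terms $\epsilon-\chi$ contribute at most $8$. Put
$\phi_j=\lceil jk/n\rceil-jk/n$, so that $s_j=u+1$ exactly when $\phi_j\ge1-\vartheta$. As $w\ge km/n$, the other
terms contribute at most $m(\phi_j-\phi_i)+2u(s_i-s_j)$. This is at most $m(0.9-1/n)$ if $s_i=s_j$. Otherwise it
is at most $m(1-1/n)-2u$ or $2u$, and both are smaller. Hence $f_l\le1.8n+4.2+2/n<10u-28$, and $f_l$ is even.
\end{proof}

\begin{lem}\label{lists}
Each list is independent.
\end{lem}
\begin{proof}
We use Rado's theorem \cite{Rado}: general vectors taken in given irreducible cones are independent if any $i$ of
the cones span a space of dimension at least $i$. Together with Lemma \ref{Z}(ii), it shows that any $n$ of the
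$z_i$ are independent. So are the $y_i$ of any two groups, since $2u+2\le n-6$. Let $B_R,C_R$ be the spans indexed by
$R=R_{j-2}$. The sum $B_j+B_{j-1}+B_R$ is direct, because $K_j+K_{j-2}=E_j$ has dimension $n-2\ge2u+7$ and
$y_0\notin E_j$.

Work modulo $B_j\ot C+B\ot C_j$. Each family below is independent in the quotient indicated, and the later
families vanish in that quotient.
\begin{enumerate}
\item For $j\ne1,2$: the point $y_0\ot z_0$ and, if the list has a link, the link and its twins. Use
$B/E_j\ot C/C_j$.
\item The points of $G_{j-2}^*\setminus R$. Use $B/(B_j+B_R)\ot C/(C_j+C_{j-1}+C_R)$.
\item The points and the cells of $G_{j-1}$. Use $B/(B_j+B_R)\ot C/(C_j+C_R)$.
\item The points of $R$ and the cells coming from $G_{j-2}$. Use $B/B_j\ot C/C_j$.
\end{enumerate}
The other entries are general points of varieties $Z_l$, unrelated to the previous entries. We add them one at a
time. A point increases the rank unless the current annihilator vanishes on $Z_l$.

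We start with $l=j+1,j+2$. Since $C_j+L_l=C$, Lemma \ref{Z}(i) shows that the forms vanishing on $B\ot C_j$ and on
$Z_l$ make up a space of dimension at most $n-3+6(n-u)$. At least $(n-5)u>n-3+6(n-u)$ entries are still to come, so the
annihilator is bigger than this space.

For the remaining values of $l$ we have $I_j\cap I_l=\emptyset$. We claim that a form $h$ vanishing on
$B_j'\ot C+B\ot C_j'$ and on $Z_l$ is a multiple of $h_j$. On $K_l\times L_l$ we have $h=\sum_{i\notin I_l}c_ih_i$.
The space $B_j'$ is general in $K_j$, of dimension at least $8$. So it contains a general vector of $K_j\cap K_l$, and
$B_j'+K_l=B$. Evaluating at this vector and using $(\star)$, we get $c_i=0$ for $i\notin I_j$. By Lemma \ref{Z}(ii),
$C_j'\cap L_l$ contains a vector outside $L_{j+1}\cup L_{j+2}$. Evaluating at it gives $c_{j+1}=c_{j+2}=0$, because the
six forms $P_i,\eta_i$, $i\in I_j$, are independent on $K_l$. Now $h-c_jh_j$ vanishes on
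$B_j'\ot C+B\ot C_j'+K_l\ot L_l=B\ot C$, and the claim follows.

This settles the case of a list with fewer than $n^2$ entries. If there are $n^2$ entries, then $w$ is even and
$j\in\{1,2\}\cup\mathcal L$. Here $h_j$ has already left the annihilator: $h_1$ does not vanish on $y_0\ot C$, nor $h_2$
on the cells $y_0\ot z_i$, nor $h_j$ on the $j$-th link. So the last point increases the rank too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Take a relation among the $kD$ limits. Its component along $e_1$ involves only the first list, which therefore does not
appear. Next, the component along $e_2$ eliminates the second list. If $w$ is even, we continue with
$e_n,e_{n-1},\dots,e_3$.

If $w$ is odd, each $e_j^*\ot h_j$ vanishes on the lists $3,\dots,n$. Apply $e_j^*\ot h_j$ and $e_{j-1}^*\ot h_{j-1}$ to
the relation, for $j\in\mathcal L$ in decreasing order. By Lemma \ref{Z}(iii) the links do not appear, and by Lemma
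\ref{lists} nothing else does. In both cases Lemma \ref{limit} applies to $H$.
\end{proof}

\section{Good configurations}\label{room}

It remains to prove Proposition \ref{good} and the inequalities \eqref{big}. As in Lemma \ref{limit}, goodness can be
checked on a special configuration or on a limit.

\begin{lem}\label{base}
Let $n\ge4$, $s\ge1$, $\tau=\lceil s/(n-1)\rceil$ and $\mu=\lfloor(n-1)/2\rfloor$. The type $(s,d,b,f)$ is good on $Y_3$ if
\begin{enumerate}
\item[(i)] $s\le(n-1)^2-2\tau(n-2)$ and $d\le(n-1)\lfloor\tau/2\rfloor$;
\item[(ii)] $4b+s<(n-2)^2$ and $b\le\mu(\mu-1)$;
\item[(iii)] $f=0$ or $2f+n-1\le(n-1)^3-(3n-5)s$.
\end{enumerate}
For $n=3$ the type $(1,0,0,0)$ is good.
\end{lem}
\begin{proof}
Use a basis $e_0,\dots,e_{n-1}$ of the first factor. Let the distinguished point be $e_0\ot y_0\ot z_0$, and put the
squares in slice $0$. Divide the $s$ points into groups $G_1,\dots,G_{n-1}$ of sizes $\tau_l\le\tau$, without splitting
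the couples. These indices are read modulo $n-1$. Give the points of $G_l$ the first factors $e_l+t\lambda_ie_{l+1}$,
where the $\lambda_i$ are distinct, except within a couple. As in the previous section, in the limit slice $l$ gets
$B_l\ot C+B\ot C_l$, the points of the other groups, the point $y_0\ot z_0$, and the cells of $G_{l-1}$ which are not
cross vectors.

By (i) we have $2\tau<n$. So for $l\ge1$ the space $B_{l-1}\ot C_{l-1}$ embeds in
$B/(B_l+\langle y_0\rangle)\ot C/(C_l+\langle z_0\rangle)$. After the other points are added, the room left there is at least
$$(n-1-\tau_l)^2-\tau_{l-1}^2-(s-\tau_l-\tau_{l-1})\ge(n-1)^2-2\tau(n-2)-s\ge0.$$
The left-hand sides add up to $(n-1)^3-(3n-5)s$. By (iii) we can place the $f$ couples in these slices, each as two general
points. Thus slice $l$ is independent. Moreover, for a form $h_l$ vanishing on it, $P_l=h_l(\cdot,z_0)$ and
$Q_l=h_l(y_0,\cdot)$ can be any linear forms vanishing on $B_l+\langle y_0\rangle$ and on $C_l+\langle z_0\rangle$.

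We still need slice $0$ to be independent, and a form $h_0$ vanishing on it such that
$h_0(\beta,\gamma)+\sum\alpha_l(P_l(\beta)+Q_l(\gamma))$ is nondegenerate for some such $P_l,Q_l$. This is an open condition
on the locus where $B_l+\langle y_0\rangle$ and $C_l+\langle z_0\rangle$ have dimension $\tau_l+1$. So one example suffices.
Take $P_l=\beta_l$, $Q_l=\gamma_l$ and $h_0=\sum\beta_l\gamma_l$. Take as squares disjoint $2\times2$ coordinate blocks off
the diagonal. Take the points of $G_l$ general on the irreducible variety $\beta_l=\gamma_l=h_0=0$. Modulo
$y_0\ot C+B\ot z_0$, this variety spans a space of dimension $(n-2)^2-1$. By (ii), each point increases the rank.

For $n=3$ take instead $h_0=\beta_1\gamma_2$, and the point $e_2\ot e_2$ in $G_1$.
\end{proof}

\begin{lem}\label{step}
Let $p\ge4$, and let $g$ be an integer with $d+\lceil2b/n\rceil\le g\lfloor n/2\rfloor$. Suppose that the $s$ points can be
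divided into classes of sizes $s_0,\dots,s_{n-1}$, splitting every couple, so that
\begin{enumerate}
\item[(a)] the type $(s_0+g,0,0,0)$ is good on $Y_{p-1}$;
\item[(b)] $s_l+g+1$ general tangent spaces to $Y_{p-1}$ are independent, for $l\ge1$;
\item[(c)] $(s_l+1)m_{p-1}+s+1+2\lceil2b/n\rceil+\lceil2f/n\rceil<n^{p-1}$ for all $l$.
\end{enumerate}
Then the type $(s,d,b,f)$ is good on $Y_p$.
\end{lem}
\begin{proof}
Specialize the second last factor to $e_l$ for the $l$-th class, and to $e_0$ for $y_0$. For the squares and the simple couples
use distinct coordinate vectors, in rotation. The span splits into $n$ slices, each inside $V_{p-1}$. A slice contains general
tangent spaces, general points, and at most $d+\lceil2b/n\rceil$ general lines along the last factor. The lines come from the
squares and from the couples of tangent spaces with no member in that class. In the slices $l\ge1$, add the whole tangent space
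at the image of $y_0$.

We check one slice at a time. Specialize its lines to independent lines inside the tangent spaces at $g$ further general points,
$\lfloor n/2\rfloor$ in each. For $l\ge1$ the slice is then independent by (b) and (c). For $l=0$ take a form with a node from
(a), and choose the simple points general on it. The slice is independent by (c) and Lemma \ref{irr}. The forms in the slices
$l\ge1$ have arbitrary differentials at the image of $y_0$, so Lemma \ref{gram} applies.
\end{proof}

\begin{lem}\label{singles}
Let $q\ge5$ and $3\le p\le q-2$, with $p\ge4$ if $n=2$. If $s<n^p/D$, then the type $(s,0,0,0)$ is good on $Y_p$.
\end{lem}
\begin{proof}
For $n=2$, $p=4$ we have $s\le1$. Take two opposite coordinate points, and the second elementary symmetric function of the affine
coordinates.

For $n\ge3$, $p=3$ we use Lemma \ref{base}. For $n=3,\dots,10$ the value of $s$ is at most $1,2,4,6,11,14,17,21$, and at these
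values the bound in (i) is $2,5,10,9,16,25,22,33$. For $n\ge11$ we have $3s<3n^3/(5n-4)\le n^2-4n+5$, which implies (i).
Condition (ii) is clear for $n\ge4$.

For larger $p$ we use induction and Lemma \ref{step}, with $g=0$, $s_0=\lfloor s/n\rfloor$ and $s_l\le\lceil s/n\rceil$. The
left-hand side of (c) is at most $s(m_p+1)/n+2m_{p-1}$. So (c) follows from
$$n^{p-1}(q-p)\ge2(p-1)D.$$
The ratio $(q-p)/D$ increases with $q$. The inequality holds for $q=p+2$, except when $(n,p)$ is $(2,5)$, $(2,6)$ or $(3,4)$.
In these cases it holds for the least admissible $q$, which is $14$, $14$ and $9$. Finally (b) follows from (c) and \eqref{ind}.
The exception to \eqref{ind} does not occur, because $s\le2$ for $(n,p)=(2,5)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good} and of \eqref{big}]
We may assume $s=u+1$.

Let $q=4$. Then $u=38$ for $n=12$ and $u=44$ for $n=13$. In general $s>n^2/4$, which gives $u\ge m+5$. Also
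$u<n^3/(4n-3)<n(n+1)/4-1/2$, so $s\le n(n+1)/4$. In Lemma \ref{base} we thus have $4\le\tau\le(n+5)/4$, with $\tau=4$ for
$n=12,13$. The conditions $d\le2(n-1)$ and $b\le\mu(\mu-1)$ are clear. The other conditions in (i), (ii), (iii) follow,
respectively, from
$$n^2-15n+24\ge0,\qquad 3n^2-41n+32>0,\qquad n^2-13n+8\ge0.$$
The first holds for $n\ge14$ and the other two for $n\ge13$. For $n=13$, (i) reads $45\le56$. For $n=12$ the three conditions
follow from $39\le41$, $67<100$ and $91\le122$.

Let $(n,q)=(7,5)$. Then $u=77$ and \eqref{big} holds. Apply Lemma \ref{step} with $g=3$, $s_0=8$ and $s_l\le12$. Condition (a)
holds by Lemma \ref{singles}, (b) holds because $16\cdot19<343$, and (c) follows from $323<343$.

In the remaining cases put $\kappa=n^{q-2}/D$. We claim that
\begin{align*}
\kappa&\ge\kappa_1:=\frac12\Bigl(q+2+\frac{q+1}{n-1}\Bigr)\Bigl(q-2+\frac1{n-1}\Bigr),\\
\kappa&\ge\kappa_2:=2(q-2)+\frac{q-1}4+\frac{q^2+q+1}{n-1}.
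\end{align*}
When $n$ grows, $\kappa$ increases and $\kappa_1,\kappa_2$ decrease. When $q$ grows by one, $\kappa$ is multiplied by at least
$nq/(q+1)$, and $\kappa_1,\kappa_2$ by at most $(q-1)^2/(q-2)^2$, which is smaller. So the claim follows from the minimal cases,
in which we round $\kappa$ down and $\kappa_1,\kappa_2$ up:
$$\begin{array}{c|ccccc}
(n,q)&(8,5)&(5,6)&(4,7)&(3,9)&(2,14)\\ \hline
\kappa&14&25&46&115&273\\
\kappa_1&13&21&32&60&202\\
\kappa_2&12&20&31&62&239
\end{array}$$
Since $n\kappa-1\le u<n\kappa$, the bound $\kappa\ge\kappa_2$ gives $u\ge7m/4+30$, and \eqref{big} follows.

Apply Lemma \ref{step} with $p=q-1$ and $g=q$. This is allowed because $b+d\le\lfloor(m+3)/2\rfloor\le q\lfloor n/2\rfloor$. Take
$s_0=\lfloor u/n\rfloor-q\ge0$ and divide the other points evenly, so that
$$s_l+1<\kappa+2+\frac{q+1}{n-1}.$$
The couples can be split: for $n\ge3$ we use the classes $l\ge1$ in rotation, and for $n=2$ we have $s_0\ge d$. Condition (a) holds
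by Lemma \ref{singles}. The bound $\kappa\ge\kappa_1$ gives $(s_l+q+1)(m_{q-2}+1)<n^{q-2}$, hence (b) by \eqref{ind}. Finally
$\lceil2b/n\rceil\le q-1$ and $\lceil2f/n\rceil<m/4+3$, so the left-hand side of (c) is smaller than
$$\kappa(m_{q-2}+n)+(n-1)\kappa_2\le\kappa D=n^{q-2}.$$
This proves (c), and completes the proof of Theorems \ref{main} and \ref{nodal}.
\end{proof}

\end{document}
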